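\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\xc}{xc}
\DeclareMathOperator{\conv}{conv}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\begin{document}

\title{Extended Formulations for Orbit Polytopes beyond Reflection Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaibel and Pashkovich constructed small extended formulations for the orbit polytopes of finite reflection groups. We determine how far the restriction to reflection groups can be removed. For arbitrary finite groups acting on $\R^d$, the largest extension complexity of an orbit polytope with at most $N$ vertices is $\Theta(\log N)$ for $d=2,3$, it is $(\log N)^{2+o(1)}$ for $d=4,5$, and it is $N^{\Theta(1)}$ for $d\ge6$. The new upper bounds come from a framework that uses translations in place of reflections. We also show that the cyclic polytopes with $N$ equally spaced vertices have extension complexity $(\log N)^{2+o(1)}$ in every fixed dimension $d\ge4$, where the known bounds were $\Omega(\log N)$ and $O(\log N)^{\lfloor d/2\rfloor}$. Finally, for the permutahedron of a vector in $\{0,\dots,k\}^n$, we lower the bound $O(n\log n)$ to the optimal $O(n\log k)$.
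\end{abstract}

\maketitle

\section{Introduction}

An \emph{extended formulation} of a polytope $P$ is a linear system whose solution set can be mapped affinely onto $P$. The least number of inequalities in such a system is the \emph{extension complexity} $\xc(P)$. A polytope with $N$ vertices satisfies $\xc(P)\ge\log N$~\cite{Goe}, and the best-known examples that come close to this bound are highly symmetric. They are \emph{orbit polytopes} $\conv(Gv)$, where $G$ is a finite group of linear maps of $\R^d$ and $v\in\R^d$.

Ben-Tal and Nemirovski~\cite{BN} treated regular polygons, and Goemans~\cite{Goe} treated the permutahedron. Kaibel and Pashkovich~\cite{KP} unified both constructions by means of \emph{reflection relations} and extended them to all finite reflection groups. They need $O(\log m)$ inequalities for the dihedral group $I_2(m)$ and $O(n\log n)$ inequalities for $A_{n-1}$, $B_n$ and $D_n$. In fixed dimension, an orbit polytope of a reflection group with $N$ vertices therefore has extension complexity $\Theta(\log N)$. Their paper closes by asking for tools that handle reflections at subspaces of lower dimension.

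The difficulty is already visible in the \emph{cyclic polytopes}
\[
 C_d(N)=\conv\{(x,x^2,\dots,x^d):x\in[N]\},\qquad
 T_n(N)=\conv\{(\zeta,\zeta^2,\dots,\zeta^n)\in\C^n:\zeta^N=1\},
\]
where $[N]=\{1,\dots,N\}$. The second one is an orbit polytope of $I_2(N)$, but for $n\ge2$ the reflections of this group no longer fix hyperplanes. Bogomolov, Fiorini, Maksimenko and Pashkovich~\cite{BFMP} applied reflection relations in the plane and took tensor products, which gives $\xc(C_d(N))\le O(\log N)^{\lfloor d/2\rfloor}$. They noted that no matching lower bound was known, and that by~\cite{FKPT} rectangle coverings cannot prove more than $O(d^2\log N)$. To our knowledge, neither bound has been improved since.

In this paper we study the quantity
\[
 \xi_d(N)=\max\{\xc(\conv(Gv)) : G\subseteq\mathrm{GL}_d(\R)\text{ a finite group},\ v\in\R^d,\ |Gv|\le N\}.
\]
If the hypothesis on the group could simply be dropped from~\cite{KP}, then $\xi_d(N)$ would be logarithmic for every $d$. Our main result (Theorem~\ref{thm:main}) is that
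\[
 \xi_d(N)=\begin{cases}\Theta(\log N)&\text{for }d=2,3,\\ (\log N)^{2+o(1)}&\text{for }d=4,5,\\ N^{\Theta(1)}&\text{for }d\ge6.\end{cases}
\]

We introduce our framework of \emph{isolating labelings} in Section~\ref{sec:lab} and construct such labelings for functions of one variable in Section~\ref{sec:tame}. Three earlier ideas enter. Fiorini, Rothvo{\ss} and Tiwary~\cite{FRT} read the reflection construction as a telescoping sum for the slacks. Kwan, Sauermann and Zhao~\cite{KSZ} used that the slacks between a patch of facets and distant vertices have bounded nonnegative rank, and that distant patches can be handled together. Hashing was used for extended formulations by Kaibel, Pashkovich and Theis~\cite{KPT}.

The first application (Section~\ref{sec:cyc}) replaces the exponent $\lfloor d/2\rfloor$ of~\cite{BFMP} by $2+o(1)$ for every fixed $d$, and gives the same bound for $T_n(N)$. The second one (Section~\ref{sec:five}) covers all finite groups in dimension at most five. In Section~\ref{sec:perm} we return to reflection groups and show, by a separate short argument, that $O(n\log k)$ inequalities suffice for the $A_{n-1}$-permutahedron of any vector in $\{0,\dots,k\}^n$.

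Section~\ref{sec:low} contains the lower bounds. The exponent $2$ is optimal for $C_d(N)$ with $d\ge4$ and for $T_n(N)$ with $n\ge2$, although $T_n(N)$ has semidefinite lifts of logarithmic size~\cite{FSP}. In dimension six, a group generated by three reflections at subspaces of codimension two already forces polynomial size. Polynomial lower bounds for generic polygons were obtained in~\cite{FRT} by counting arguments, which do not apply to these explicit polytopes. The remaining gaps are listed in Section~\ref{sec:concl}.

\section{Isolating Labelings}\label{sec:lab}

We write $\log$ for the binary logarithm, $a\lesssim b$ for $a=O(b)$, and $a\asymp b$ for $a\lesssim b\lesssim a$. The number $N$ is always assumed to be large. We use two standard facts.

\begin{rem}[Yannakakis~\cite{Yan}]\label{rem:yan}
Let $W$ be finite and let $P=\conv(W)$ have positive dimension. Then $\xc(P)$ is the least number of nonnegative functions on $W$ whose conic hull contains all affine functions that are nonnegative on $W$. It suffices that the conic hull contains the slack functions of the facets.
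\end{rem}

For upper bounds, we may work on any set that is mapped onto $W$, since we can restrict the functions to one preimage of each point.

\begin{rem}[Balas~\cite{Bal}]\label{rem:bal}
For polytopes $P_1,\dots,P_t$ we have $\xc(\conv\bigcup_iP_i)\le\sum_i(\xc(P_i)+1)$.
\end{rem}

Let $V$ be a $D$-dimensional space of real functions on $\R^n$ that contains the constants and is closed under translations. Fix \emph{steps} $\gamma_0,\dots,\gamma_{L-1}\in\R^n$ with $L\ge1$. We regard the members of $V$ as functions on $X=\{0,1\}^L$ via $x\mapsto\sum_ix_i\gamma_i$.

For $0\le k\le L$, a \emph{$k$-cell} is a subset of $X$ obtained by fixing the digits $x_k,\dots,x_{L-1}$. A \emph{labeling} $\sigma=(\sigma_0,\dots,\sigma_L)$ consists of maps $\sigma_k$ on $X$ such that $\sigma_L$ is constant and $\sigma_k(x)$ is determined by $\sigma_{k+1}(x)$ and $x_k$. Thus $\sigma_k$ is constant on each $k$-cell, and its value is the \emph{label} of that cell.

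Let $f$ be nonnegative on $X$. A cell $w$ is \emph{flat} if $\max_wf\le(1+1/D)\min_wf$. All $0$-cells and all subcells of flat cells are flat. We say that $\sigma$ \emph{isolates} $f$ if, for every $k$,
\begin{equation}\label{eq:iso}
 \min_uf\ge2D^2\max_wf
\end{equation}
holds whenever $w$ is a non-flat $k$-cell and $u\ne w$ is a $k$-cell with the same label. In this case, different non-flat $k$-cells have different labels.

Let $V_k$ be the space of the functions $x\mapsto\varphi(\sum_{i<k}x_i\gamma_i)$ with $\varphi\in V$, equipped with the maximum norm. By Auerbach's lemma, it has a basis of unit vectors $e_{k,i}$ whose coordinate functionals have norm one. For $0\le k<L$, let $\G_k(\sigma_{k+1})$ consist of the nonnegative functions
\[
 \mathbf 1[\sigma_{k+1}(x)=\lambda,\ x_k=\beta]\cdot(1\pm e_{k,i}(x))
\]
for all labels $\lambda$, all $\beta\in\{0,1\}$ and all $i$. These are at most $4D$ functions per label, and they do not depend on $f$.

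\begin{theorem}\label{thm:frame}
If $f\in V$ is nonnegative on $X$ and $\sigma$ isolates $f$, then $f$ lies in the conic hull of $\G_0(\sigma_1)\cup\dots\cup\G_{L-1}(\sigma_L)$.
\end{theorem}

\begin{proof}
Call a function in $V_k$ \emph{nearly constant} if it equals $\mu+\varphi$ with a constant $\mu\ge0$ and $\|\varphi\|\le\mu/D$. Writing $\varphi=\sum_ic_ie_{k,i}$, we have $\sum_i|c_i|\le\mu$. Hence such a function is a conic combination of the functions $1\pm e_{k,i}$.

For a $k$-cell $w$, let $f_w(x)$ be the value of $f$ at the point of $w$ with lower digits $x_0,\dots,x_{k-1}$. We have $f_w\in V_k$, because $V$ is closed under translations. If $X$ is flat, then $f_w$ is nearly constant for both $(L-1)$-cells $w$, and we are done. So assume that $X$ is not flat.

A non-flat $j$-cell $w$ with $j\le k$ is \emph{reachable} from a value $\lambda$ of $\sigma_k$ if some $k$-cell with label $\lambda$ contains a $j$-cell with the same label as $w$. By the definition of a labeling, every $k$-cell with label $\lambda$ then contains one. Let $M_k(\lambda)$ be the maximum of $f$ over all cells reachable from $\lambda$, or zero if there are none. Then $M_k(\sigma_k(x))\le M_{k+1}(\sigma_{k+1}(x))$. Define
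\[
 F_k(x)=\begin{cases}f_w(x)&\text{if $\sigma_k(x)$ is the label of a non-flat $k$-cell $w$},\\ D\,M_k(\sigma_k(x))&\text{otherwise.}\end{cases}
\]
As $F_L=f$ and $F_0=0$, we have $f=\sum_k(F_{k+1}-F_k)$. On a set given by $\sigma_{k+1}(x)=\lambda$ and $x_k=\beta$, the map $\sigma_k$ has a constant value $\lambda'$. It suffices to show that $F_{k+1}-F_k$ agrees there with a nearly constant function in $V_k$.

Suppose first that $\lambda$ is not the label of a non-flat cell. Then $F_{k+1}$ is the constant $\mu=DM_{k+1}(\lambda)$. The function $F_k$ is either a constant in $[0,\mu]$ or some $f_w$ with values in $[0,\mu/D]$, so the claim holds.

Now let $\lambda$ be the label of a non-flat $(k+1)$-cell, and let $v$ be the half of that cell with $x_k=\beta$. Then $v$ has label $\lambda'$, and $F_{k+1}=f_v$ on our set. If $v$ is not flat, then $F_k=f_v$ as well. If $v$ is flat with minimum $\mu$, then every cell $w$ reachable from $\lambda'$ shares its label with a flat cell $u\subseteq v$. By~\eqref{eq:iso} we have $2D^2\max_wf\le2\mu$. Hence $0\le F_k\le DM_k(\lambda')\le\mu/D$. Together with $\mu\le f_v\le\mu+\mu/D$, this proves the claim.
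\end{proof}

\section{Tame Functions}\label{sec:tame}

In this section we use the steps $\gamma_i=2^i$, so that $X=\{0,\dots,2^L-1\}$, and we set $x_i=0$ for $i\ge L$. The integer $Q$ is a sufficiently large constant. In verifications of~\eqref{eq:iso}, the implied constants do not depend on $Q$. Two different $k$-cells that agree in $x_k,\dots,x_{k+Q-1}$ have distance at least $(2^Q-1)2^k$. For strongly convex functions, this is all we need.

\begin{prop}\label{prop:convex}
Let $f$ be nonnegative on $X$ and satisfy $0<\kappa\le f''\le K\kappa$ on $[0,2^L-1]$. If $Q$ is large in terms of $K$ and $D$, then $\sigma_k(x)=(x_k,\dots,x_{k+Q-1})$ isolates $f$.
\end{prop}

\begin{proof}
Let $z$ minimize $f$ on the real interval, and put $\psi(t)=|f'(z)|t+\kappa t^2$. At distance $t>0$ from $z$ we have $f-f(z)\asymp\psi(t)$ and $|f'|\lesssim\psi(t)/t$. Moreover $f(z)\ge-K\kappa$, because either $z\in X$, or $f'(z)=0$ and $z$ is within $1/2$ of $X$. Thus $f\gtrsim\psi(t)$ once $t$ exceeds a constant.

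On a $k$-cell at distance $t\ge2^k$ from $z$, the function $f$ varies by $O(\psi(t)2^k/t)$. Hence a non-flat $k$-cell $w$ lies within $O(2^k)$ of $z$, and
$\max_wf\le(D+1)(\max_wf-\min_wf)\lesssim\psi(2^k)$.
On every other $k$-cell with the same label we have $f\gtrsim\psi(2^{Q+k})\ge2^Q\psi(2^k)$.
\end{proof}

A function with several zeros needs longer labels. We call $f$ \emph{$s$-tame} if it has on $X$ the form
\[
 f(x)=h(x)\prod_i|x-z_i|
\]
with at most $s$ numbers $z_i\in\C$ and a function $h>0$ satisfying $|\ln h(x)-\ln h(y)|\le s|x-y|/2^L$. For each $z_i$ we fix a nearest point $a_i\in X$, called an \emph{anchor} of $f$. Then
\begin{equation}\label{eq:anchor}
 |x-a_i|\le2|x-z_i|\qquad\text{for all }x\in X.
\end{equation}
Nonzero polynomials of degree at most $s$ that are nonnegative on $X$ are $s$-tame. Trigonometric sums provide a second class of examples.

\begin{lem}\label{lem:tame}
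Let $F\ne0$ be a linear combination of $n$ functions $e^{\mathrm i\omega_jt}$ with $\omega_j\in[-K,K]$. If $f(x)=F(x/2^L)$ is nonnegative on $X$, then $f$ is $s$-tame for some $s$ depending only on $n$ and $K$.
\end{lem}

\begin{proof}
The function $F$ solves $\prod_j(\frac{d}{dt}-\mathrm i\omega_j)F=0$. After scaling, $(F(0),\dots,F^{(n-1)}(0))$ is a unit vector. The solutions of all such initial value problems form a set $\mathcal F$ of nonzero entire functions that is compact under locally uniform convergence.

Given $F_0\in\mathcal F$, choose a circle around $0$ of radius between $2$ and $3$ that avoids its zeros. For $F$ near $F_0$, write $F=pH$, where $p$ is the monic polynomial formed from the zeros of $F$ inside the circle. By Rouch\'e's theorem, their number is constant and they stay away from the circle. So $|H|$ and $1/|H|$ are uniformly bounded on the circle, and hence inside it. Cauchy's estimate now bounds $|H'/H|$ on $[0,1]$. Finitely many of these neighborhoods cover $\mathcal F$, and the claim follows from $f(x)=|p(x/2^L)|\,|H(x/2^L)|$.
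\end{proof}

\begin{prop}\label{prop:hash}
Fix integers $s\ge2$ and $D$, and let $L\ge4$. One can assign a labeling $\sigma^Z$ to every $Z\subseteq X$ with $1\le|Z|\le s$ such that the following hold.
\begin{enumerate}
\item For each $k$, there are only $O(L(\log L)^{O(1)})$ different maps $\sigma^Z_k$, and each of them takes $(\log L)^{O(1)}$ values.
\item The labeling $\sigma^Z$ isolates every $s$-tame function whose anchors lie in $Z$.
\end{enumerate}
\end{prop}

\begin{proof}
The labels will store hash values of the upper digits at a bounded number of positions. For $a,b\in Z$ with $|a-b|\ge8$, put $m=m(a,b)=\lfloor\log|a-b|\rfloor-3$. For $k>m$, let $S_k(a,b)=\varnothing$. For $k\le m$, let $e\ge0$ be the least integer with $m-k\le2s2^e$, and let $S_k(a,b)$ be the set of multiples of $2^e$ in $[k,m]$. We have $e\le\log L$, and $e>0$ implies $2^e<(m-k)/s$. Thus the largest element $j=2^e\lfloor m/2^e\rfloor$ of $S_k(a,b)$ exists and satisfies
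\begin{equation}\label{eq:check}
 m-j\le(m-k)/s.
\end{equation}
The set $S_k(a,b)$ has at most $2s+1$ elements, and it is determined by $k$, $e$ and its cardinality. Hence the union $S_k$ over all pairs has bounded size, and for given $k$ there are $(\log L)^{O(1)}$ possibilities for it. As $e$ can only grow when $k$ decreases, we have $S_k\subseteq S_{k+1}\cup\{k\}$.

Let $q=18s^2\lceil1+\log L\rceil$. For $c\in(\Z/q\Z)^L$, put $H_j(x)=\sum_{i\ge j}c_ix_i$. Call $c$ \emph{good} for $Z$ if, for all pairs $a,b$ as above and all $j=2^e\lfloor m(a,b)/2^e\rfloor$ with $0\le e\le\log L$, we have
\begin{equation}\label{eq:good}
 H_j(y)\ne H_j(x)\qquad\text{whenever }|y-a|\le2^j\text{ and }|x-b|\le2^j.
\end{equation}
Here $x$ and $y$ range over at most three $j$-cells each, and they never lie in the same one. So there are at most $q/2$ conditions, each of which fails with probability $1/q$ for a uniformly random $c$. There are at most $2^{sL}$ sets $Z$. By the union bound, some list of $sL+1$ vectors contains a good vector for every $Z$. With a good vector from this list, define
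\[
 \sigma_k^Z(x)=\big(x_k,\dots,x_{k+Q-1},\ H_k(x),\ (H_j(x))_{j\in S_k}\big).
\]
This is a labeling, and it has the first property.

For the second property, let $w$ be a non-flat $k$-cell and let $u\ne w$ have the same label. Then $k<L-Q$. If all $z_i$ had distance at least $K2^k$ from $w$, then $\ln f$ would vary on $w$ by at most $s/K+s2^{-Q}$, which is impossible for large constants $K$ and $Q$. So, after renumbering, all $y\in w$ satisfy $|y-z_1|\lesssim2^k$, and thus $|y-a_1|\lesssim2^k$.

Fix $y\in w$ and $x\in u$, and put $R=|x-a_1|$. Then $R\gtrsim2^{Q+k}$ and $|x-y|\le2R$. We claim that
\begin{equation}\label{eq:far}
 |x-a_i|\gtrsim R\,(2^k/R)^{1/s}\qquad\text{for all }i.
\end{equation}
This is clear if $|x-a_i|\ge R/2$. Otherwise $|a_1-a_i|\asymp R$, so $m=m(a_1,a_i)$ satisfies $2^m\asymp R$ and $m-k\ge Q-O(1)$. Let $j=\max S_k(a_1,a_i)$. By~\eqref{eq:check} we have $j-k\ge(m-k)/2$, and hence $|y-a_1|\le2^j$. The labels agree, so $H_j(x)=H_j(y)$, and~\eqref{eq:good} yields $|x-a_i|>2^j\ge2^{m-(m-k)/s}$. This proves~\eqref{eq:far}.

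From~\eqref{eq:anchor} and~\eqref{eq:far} we obtain
\[
 \frac{|y-z_1|}{|x-z_1|}\lesssim\frac{2^k}{R}
 \qquad\text{and}\qquad
 \frac{|y-z_i|}{|x-z_i|}\le1+\frac{4R}{|x-a_i|}\lesssim\Big(\frac R{2^k}\Big)^{1/s}\quad(i\ne1).
\]
Since $h(y)/h(x)$ is bounded, we get $f(y)/f(x)\lesssim(2^k/R)^{1/s}\lesssim2^{-Q/s}$. For large $Q$, this gives~\eqref{eq:iso}.
\end{proof}

\section{Applications}

\subsection{Dihedral Groups and Cyclic Polytopes}\label{sec:cyc}

By Proposition~\ref{prop:hash}, the sets $\G_k(\sigma^Z_{k+1})$ for all $k$ and all $Z$ together contain at most $L^2(\log L)^{O(1)}$ functions. By Theorem~\ref{thm:frame}, their conic hull contains every $s$-tame member of $V$.

\begin{theorem}\label{thm:cyc}
For fixed $d$ and $n$, the polytopes $C_d(N)$ and $T_n(N)$ have extended formulations with at most $(\log N)^2(\log\log N)^{O(1)}$ inequalities.
\end{theorem}

\begin{proof}
Let $V$ consist of the polynomials of degree at most $d$. Shifting the argument induces an affine isomorphism of cyclic polytopes, so Remark~\ref{rem:yan} gives the bound for $C_d(2^L)$. For $2^L\le N<2^{L+1}$, the polytope $C_d(N)$ is the convex hull of two affine copies of $C_d(2^L)$, and Remark~\ref{rem:bal} applies.

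For $T_n(N)$, choose $L$ with $N\le2^L<2N$, and let $V$ consist of the real trigonometric polynomials of period $N$ and degree at most $n$. The slack functions are tame by Lemma~\ref{lem:tame} with $K=4\pi n$.
\end{proof}

Suppose that $I_2(N)$ acts linearly so that its basic rotation has only eigenvalues $e^{2\pi\mathrm ij/N}$ with $|j|\le n$. Then each orbit polytope is the convex hull of two affine images of $T_n(N)$, so it obeys the same bound. The action treated in~\cite{KP} has $n=1$.

\subsection{Finite Groups in Dimension at most Five}\label{sec:five}

Here the frequencies are arbitrary. The essential case is that of the \emph{bi-cyclic polytopes}
\[
 B(A)=\conv\{(e^{2\pi\mathrm i\theta_1},e^{2\pi\mathrm i\theta_2}):\theta\in A\},
\]
where $A$ is a finite subgroup of $(\R/\Z)^2$. Smilansky~\cite{Smi} introduced them and described their faces by means of planar lattices. We adopt this point of view.

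\begin{prop}\label{prop:bi}
If $|A|=N$, then $\xc(B(A))\le(\log N)^2(\log\log N)^{O(1)}$.
\end{prop}

\begin{proof}
Consider the characters $\chi_j=e^{2\pi\mathrm i\theta_j}$ of $A$. If $\chi_1=\chi_2^{\pm1}$, or if $\chi_j^2=1$ for some $j$, then $B(A)$ is the convex hull of at most two regular polygons, and~\cite{KP} gives $O(\log N)$. Otherwise the five characters $1,\chi_1^{\pm1},\chi_2^{\pm1}$ are distinct and hence linearly independent. So $B(A)$ has dimension four, and neither $\theta_1$ nor $\theta_2$ is constant on the vertices of a facet. Let $V$ be the space of real functions spanned by $1$, $\cos2\pi\theta_j$ and $\sin2\pi\theta_j$, so that $D=5$.

\smallskip\noindent\emph{Step 1: Grouping the facets.}
The slack function of a facet has the form
\[
 f=r_1\sin^2\pi(\theta_1-\varphi_1)+r_2\sin^2\pi(\theta_2-\varphi_2)-c
\]
with $r_1,r_2,c\ge0$. No coordinate is constant on its zeros, so $c>0$, and we scale to $c=1$. By symmetry, it suffices to treat the facets with $r_1\ge r_2$, for which $r_1\ge1/2$. Two of the zeros have first coordinates at distance at least $1/N$. One of them has $|\sin\pi(\theta_1-\varphi_1)|\ge1/N$, whence $r_1\le N^2$.

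Put $\alpha=\max\{r_2,1/2\}^{-1/2}$, and let $E\ge1$ be the power of two with $E\le\alpha\sqrt{r_1}<2E$. There are $O(\log N)$ possible values of $E$, and we fix one.

From now on we use the coordinates $(E\theta_1,\theta_2)$. In them, the torus is $\R^2/(E\Z\times\Z)$, and $A$ lifts to a lattice $\Lambda_E$ of determinant $E/N$. Let $\rho$ denote the Euclidean distance from $\varphi$ on this torus. We have $r_1/E^2\asymp\alpha^{-2}$ and $r_2\le\alpha^{-2}$, with equality in the latter unless $\alpha=\sqrt2$. Therefore
\begin{equation}\label{eq:growth}
 f+1\lesssim\rho^2/\alpha^2,\qquad|\nabla f|\lesssim\rho/\alpha^2,\qquad f+1\gtrsim\rho^2/\alpha^2\ \text{ where }\rho\ge\alpha.
\end{equation}
For the last estimate in the case $\alpha=\sqrt2$, note that the second coordinate contributes at most $1/4$ to $\rho^2$.

Fix a basis $b_1,b_2$ of $\Lambda_E$ that attains the successive minima. It satisfies $|b_1||b_2|\asymp E/N$ and $|y_1b_1+y_2b_2|\asymp|y_1b_1|+|y_2b_2|$. We claim that $|b_2|\asymp\alpha$. By~\eqref{eq:growth}, the function $f$ is negative on a disc of radius $\asymp\alpha$. This disc contains no lattice point, so $|b_2|\gtrsim\alpha$. Conversely, the vertices of the facet lift to lattice points in a disc of radius $O(\alpha)$ around $\varphi$. If $\alpha$ is below a suitable constant, then $f$ is strictly convex on this disc, and these (at least four) zeros are not collinear. Otherwise, we take $(0,1)$ and the difference of two zeros with different first coordinates. In both cases we find two independent lattice vectors of length $O(\alpha)$.

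\smallskip\noindent\emph{Step 2: The steps and the upper levels.}
Choose $p\ge0$ such that $b=2^pb_1$ satisfies $|b|\le|b_2|<2|b|$. Since $|b_2|\lesssim1$, some $b_3\in\Lambda_E$ of bounded length has first coordinate $\ell\ge1$. Choose $n\ge1$ with $2^n|b_2|\asymp1$ such that the parallelogram $\Pi=[0,2^n)b+[0,2^n)b_2$ contains an axis-parallel square of side $\ell$. We use the three groups of steps
\[
 b_1,2b_1,\dots,2^{p-1}b_1;\qquad b,b_2,2b,2b_2,\dots,2^{n-1}b,2^{n-1}b_2;\qquad b_3,2b_3,\dots,\tfrac E2b_3,
\]
of which the first and the last may be empty. They depend only on $E$, and their number is $L=p+2n+\log E=\log N+O(1)$. The subset sums of the first two groups are the lattice points in $\Pi$, and the sets $\Pi+tb_3$ with $t=0,\dots,E-1$ cover the torus. Hence $X$ is mapped onto $A$.

Put $p'=p+2n$. Let $\delta_k=2^{(k-p)/2}|b_2|$ for $p\le k\le p'$, and $\delta_k=2^{k-p'}$ for $k>p'$. Then $\delta_k\gtrsim\alpha$, and every $k$-cell has diameter $O(\delta_k)$. For $k\ge p$, let $\tau_k(x)$ list the digits $x_i$ with $i\ge k$ for which $i$ is within $Q$ of $k$, $p'$ or $L$. This is determined by $\tau_{k+1}(x)$ and $x_k$, and it takes a bounded number of values.

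Two different $k$-cells with the same label are translates of each other by a vector $\Delta=y_1b+y_2b_2+tb_3$, where the integers $y_1,y_2,t$ are given by the differences of their digits. If $t\ne0$, then $2^Q\max\{1,\delta_k\}\lesssim|t|<2^{-Q}E$, and the first coordinate of $\Delta$ is $t\ell+O(1)$. If $t=0$, then $2^{Q/2}\delta_k\lesssim|\Delta|\lesssim2^{-Q/2}$. For large $Q$, the upper bounds rule out wrapping around the torus. So in both cases the cells have distance $\gtrsim2^{Q/2}\delta_k$ on the torus.

Suppose that a $k$-cell contains a point at which $\rho/\delta_k$ exceeds a large constant. By~\eqref{eq:growth}, the function $f$ is $\gtrsim\rho^2/\alpha^2$ on the cell and varies by $O(\rho\delta_k/\alpha^2)$, so the cell is flat. On a non-flat $k$-cell we thus have $\rho\lesssim\delta_k$ and $f\lesssim\delta_k^2/\alpha^2$. On all other $k$-cells with its label we have $f\gtrsim2^Q\delta_k^2/\alpha^2$. We fix $Q$ so large that~\eqref{eq:iso} holds for all $k\ge p$.

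\smallskip\noindent\emph{Step 3: The lower levels.}
The non-flat $p$-cells have different labels, so their number is bounded. Each of them corresponds to a set $\{a+zb_1:z=0,\dots,2^p-1\}$, and $\rho\lesssim\alpha$ holds on the segment $a+[0,1]b$.

Suppose that a labeling $\sigma$ of $\{0,1\}^p$ isolates all the associated functions $z\mapsto f(a+zb_1)$. Then the maps $(\tau_p,\sigma_k)$ for $k<p$ complete $\tau$ to a labeling that isolates $f$. Indeed, if $u$ and $w$ lie in the same $p$-cell, then~\eqref{eq:iso} holds by the choice of $\sigma$. Otherwise it is inherited from the $p$-cells containing them.

By Lemma~\ref{lem:tame}, applied to $F(t)=f(a+tb)$, these functions are tame. Proposition~\ref{prop:hash}, with a larger constant $s$ and a set $Z$ containing all their anchors, provides $\sigma$. (For bounded $p$, we can simply store all digits.) By Theorem~\ref{thm:frame}, all facets with the given $E$ are generated by $L^2(\log L)^{O(1)}$ functions.

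\smallskip\noindent\emph{Step 4: Most values of $E$ need only $O(L)$ functions.}
Let $\eta>0$ be a small constant, and write $b=(\beta_1,\beta_2)$. Call $E$ \emph{exceptional} if $E\le1/\eta$, or if
\begin{equation}\label{eq:exc}
 |b_1|<\eta\le|b_2|\qquad\text{and}\qquad|\beta_2|\ge\eta|b|.
\end{equation}
Let $E$ be non-exceptional. If $|b_1|\ge\eta$, then $p$ is bounded. Otherwise we have $|b_2|<\eta$ or $|\beta_2|<\eta|b|$, and we consider
\[
 F''(t)=2\pi^2\big(r_1E^{-2}\beta_1^2\cos2\pi(\theta_1-\varphi_1)+r_2\beta_2^2\cos2\pi(\theta_2-\varphi_2)\big)
\]
for $0\le t\le1$. If $|b_2|<\eta$, then $r_2=\alpha^{-2}$ and both cosines exceed $1/2$. If $|\beta_2|<\eta|b|$, then the second summand is $O(\eta^2)$, while the first cosine exceeds $1/2$ because $E>1/\eta$. In both cases $F''\asymp1$, and Proposition~\ref{prop:convex} provides $\sigma$. So for non-exceptional $E$, a single labeling with boundedly many labels per level isolates all facets, and $O(L)$ functions suffice.

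Finally, let $E<E'$ both satisfy~\eqref{eq:exc}, with bases $b_1,b_2$ and $b_1',b_2'$. Shrinking the first coordinate maps $\Lambda_{E'}$ onto $\Lambda_E$. It maps $b_1'$ to a primitive vector shorter than $b_2$, that is, to $\pm b_1$. So the second coordinates of $b_1$ and $b_1'$ agree up to sign. By~\eqref{eq:exc} we get $|b_1|\asymp|b_1'|$ and $|b_2|\asymp|b_2'|$, with constants depending on $\eta$. Comparing determinants gives $E\asymp E'$. Hence only boundedly many powers of two are exceptional. Summing over all $E$ and using Remark~\ref{rem:yan} completes the proof.
\end{proof}

Jordan's theorem~\cite{Jor} states that every finite subgroup of $\mathrm{GL}_d(\C)$ has an abelian subgroup whose index is bounded in terms of $d$. It lets us pass to arbitrary groups.

\begin{theorem}\label{thm:five}
We have $\xi_3(N)=O(\log N)$ and $\xi_5(N)\le(\log N)^2(\log\log N)^{O(1)}$.
\end{theorem}

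\begin{proof}
Take an abelian subgroup of bounded index in $G$. It decomposes $\R^d$ into invariant lines and invariant planes, and it acts on the planes by rotations. Its subgroup $A$ that acts trivially on the lines still has bounded index in $G$. So $\conv(Gv)$ is the convex hull of boundedly many linear images of $\conv(Av)$. There is at most one plane for $d=3$, and there are at most two for $d=5$. Up to affine isomorphism, $\conv(Av)$ is therefore a point, a segment, a regular polygon or (for $d=5$) a bi-cyclic polytope, with at most $N$ vertices. A regular $m$-gon needs at most $2\lceil\log m\rceil+2$ inequalities~\cite{KP}. The claim follows from Proposition~\ref{prop:bi} and Remark~\ref{rem:bal}.
\end{proof}

\subsection{The Reflection Group $A_{n-1}$}\label{sec:perm}

Let $\Pi(v)$ be the convex hull of all coordinate permutations of $v\in\R^n$. We use the following result of~\cite{KP}, which rests on the sorting networks of~\cite{AKS}. Given a polytope $P$ and $m$ of its coordinates, $O(m\log m)$ additional inequalities describe a polytope that contains every point whose sorted version lies in $P$, and that is contained in the convex hull of the permuted copies of $P$. In particular, $\xc(\Pi(v))=O(n\log n)$. For small integer entries, it turns out to be enough to sort short blocks.

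\begin{theorem}
For $2\le k\le n$ and $v\in\{0,\dots,k\}^n$, we have $\xc(\Pi(v))=O(n\log k)$. For all such $k$ and $n$, this order is attained by some $v$.
\end{theorem}

\begin{proof}
For an integer vector $x$ and $t\in[k]$, let $x^*_t=|\{i:x_i\ge t\}|$. For $m\le k$, $x\in\R^m$ and $y\in\R^k$, put
\[
 z(x,y)=(x_1+1,\dots,x_m+m,\ m+1-y_1,\dots,m+k-y_k).
\]
If $x\in\{0,\dots,k\}^m$ is non-decreasing, then $z(x,x^*)$ lists the ranks of $x_1,\dots,x_m,\frac12,\dots,k-\frac12$ in their merged order. It is thus a permutation of $(1,\dots,m+k)$, a classical fact about conjugate partitions~\cite[I.1]{Mac}.

Let $P$ consist of all $(x,y)$ with $x_1\le\dots\le x_m$ and $z(x,y)\in\Pi(1,\dots,m+k)$. For all $S\subseteq[m]$ and $s\in\{0,\dots,k\}$, the points of $P$ satisfy
\begin{equation}\label{eq:young}
 \sum_ix_i=\sum_ty_t\qquad\text{and}\qquad\sum_{i\in S}x_i\le s|S|+\sum_{t>s}y_t.
\end{equation}
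The equation expresses that $z$ has a fixed coordinate sum. For the inequality, we may assume that $S$ consists of the last $|S|$ indices. At the point $(x,x^*)$ with $x=(s,\dots,s)$, the coordinates of $z$ belonging to $i\in S$ and to $t>s$ carry the highest ranks. So their sum is maximal there, and the inequality is tight at that point.

Applying the quoted result to the $x$-coordinates of $P$, we obtain a polytope $R_m$ with $\xc(R_m)=O(k\log k)$. It satisfies~\eqref{eq:young} and contains $(x,x^*)$ for all $x\in\{0,\dots,k\}^m$.

Now split $x\in\R^n$ into $\lceil n/k\rceil$ blocks $x^j$ of lengths $m_j\le k$. Require $(x^j,y^j)\in R_{m_j}$ for all $j$, and $\sum_jy^j=v^*$. Every permutation of $v$ is feasible. Conversely, summing~\eqref{eq:young} over the blocks shows that every feasible $x$ satisfies $\sum_ix_i=\sum_iv_i$ and
\[
 \sum_{i\in S}x_i\le s|S|+\sum_{i=1}^n\max\{v_i-s,0\}\qquad\text{for all }S\subseteq[n].
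\]
If $s$ is the $|S|$-th largest entry of $v$, then the right-hand side is the sum of the $|S|$ largest entries. By Rado's theorem~\cite{Rad}, these constraints describe $\Pi(v)$.

If each of $1,\dots,k$ occurs at least $\lfloor n/k\rfloor$ times in $v$, then $\Pi(v)$ has at least $(k!)^{\lfloor n/k\rfloor}$ vertices. This gives the lower bound.
\end{proof}

\section{Lower Bounds}\label{sec:low}

\subsection{Dimension Four}

Our formulations pay one logarithmic factor for the levels and another one for the hash functions. We show that both are essentially unavoidable.

\begin{theorem}\label{thm:low4}
For $d\ge4$ and $n\ge2$, both $\xc(C_d(N))$ and $\xc(T_n(N))$ are $\Omega\big((\log N/\log\log N)^2\big)$.
\end{theorem}

\begin{proof}
Index the vertices by $[N]$, and let $\G$ be a set of $r\ge2$ functions as in Remark~\ref{rem:yan}. Its conic hull contains the functions $(x-a)^2(x-b)^2$, respectively $N^4\sin^2\frac{\pi(x-a)}N\sin^2\frac{\pi(x-b)}N$, which we denote by $f_{a,b}$. In both cases $f_{a,b}(x)\asymp(x-a)^2(x-b)^2$ for $a,b,x\in[1,N/2]$.

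Let $m=\lfloor\sqrt N/2\rfloor$. In $[1,N/2]$, choose $m$ blocks of $m$ consecutive integers, separated by gaps of length $m$. For $x\ne a$ in a block $B$, we say that $g\in\G$ \emph{serves} $(x,a)$ if
\[
 g(x)>0\qquad\text{and}\qquad g(y)(x-a)^2\le Kr\,g(x)(y-a)^2\quad\text{for all }y\in B,
\]
where $K$ is a large absolute constant. For every $b$ in another block, some $g$ with $g(b)=0$ serves $(x,a)$. Indeed, a conic representation of $f_{a,b}$ contains a term $cg\le f_{a,b}$ with $cg(x)\ge f_{a,b}(x)/r$, and we have $|y-b|\le2|x-b|$ for $y\in B$.

Fix $g$ and $B$. If $g$ serves $(x,a')$ and $(x',a)$, then multiplying the two defining inequalities gives
\begin{equation}\label{eq:cross}
 |x-a'|\,|x'-a|\le Kr\,|x'-a'|\,|x-a|.
\end{equation}
Let $(x,a)$ be served by $g$. Choose served pairs $(x,a')$ and $(x',a)$ for which $\ell(x)=|x-a'|$ and $\ell'(a)=|x'-a|$ are maximal. Then $|x'-a'|\le3\max\{\ell(x),\ell'(a)\}$, and~\eqref{eq:cross} yields
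\[
 \frac{\min\{\ell(x),\ell'(a)\}}{3Kr}\le|x-a|\le\min\{\ell(x),\ell'(a)\}.
\]
So $|x-a|$ is determined up to a factor $3Kr$ either by $x$ or by $a$. Give each pair the weight $1/|x-a|$. The pairs in $B$ that are served by $g$ then have total weight $O(m\log r)$.

All pairs in $B$ together have weight $\Omega(m\log m)$. Hence each block $B$ contains a pair $(x_B,a_B)$ such that the set $\G_B$ of functions serving it has at most $t=O(r\log r/\log m)$ elements. For $B'\ne B$, some $g\in\G_B$ vanishes at $x_{B'}$ and thus does not belong to $\G_{B'}$. So the $m$ sets $\G_B$ are distinct, and $m\le(r+1)^t$. This means $r(\log r)^2\gtrsim(\log N)^2$, which implies the claim.
\end{proof}

The maps $(z_1,z_2)\mapsto(\omega\bar z_1,\omega^2\bar z_2)$ with $|\omega|=1$ are reflections at two-dimensional subspaces of $\R^4$. Doubling an arc of vertices $L$ times by such maps $\varrho$, we obtain $T_2(2^L)$ from a point by $L$ operations $P\mapsto\conv(P\cup\varrho(P))$. Theorem~\ref{thm:low4} thus shows that these operations, unlike the reflection relations of~\cite{KP}, cannot all be realized with boundedly many additional inequalities.

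\subsection{Dimension Six}

Let $\omega=e^{2\pi\mathrm i/m}$. The unitary reflection group $G(m,m,3)$ on $\C^3=\R^6$ is generated by the two adjacent transpositions of coordinates and by $(z_1,z_2,z_3)\mapsto(\omega z_2,\bar\omega z_1,z_3)$. Each generator is a reflection at a subspace of real codimension two. The orbit polytope of $(1,1,1)$ is
\[
 P_m=\conv\{\zeta\in\C^3:\zeta_1^m=\zeta_2^m=\zeta_3^m=\zeta_1\zeta_2\zeta_3=1\},
\]
which has $m^2$ vertices. Some of its slack functions resemble squared distances to lines in the plane. This allows us to use the classical $L^2$-smoothing property of the Radon transform.

\begin{prop}\label{prop:six}
We have $\xc(P_m)=\Omega(m^{1/4}/\sqrt{\log m})$.
\end{prop}

\begin{proof}
Write the vertices as $(e^{\mathrm iu},e^{-\mathrm iv},e^{\mathrm i(v-u)})$ with $u,v\in\frac{2\pi}m\Z$, and put $\eta=m^{-1/2}$. For $(s,t)\in[0,1]^2$, the nonnegative function
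\[
 f_{s,t}=\eta^{-2}\,\big|(1-s)e^{\mathrm iu}+se^{\mathrm iv}-e^{\mathrm i\eta t}\big|^2
\]
is an affine function of the vertex. We assign a vertex to each point $(x,y)$ of $W=[0,1]\times[0,3]$ by rounding $u=\eta y$ and $v=\eta(y-x)$ down to multiples of $2\pi\eta^2$. Taylor expansion gives
\[
 \sqrt{f_{s,t}(x,y)}=|y-sx-t|+O(\eta)\qquad\text{on }W.
\]
Choose $\delta\asymp\eta$ such that the error is at most $\delta/3$. We may assume $\delta\le1$. Within $W$, we then have $f_{s,t}\le\delta^2/9$ on the line $y=sx+t$, and $4\delta^2/9\le f_{s,t}\le2\delta^2$ on the line $y=sx+t+\delta$.

For a bounded measurable function $g$ on $W$, extended by zero, define
\[
 (Tg)(s,t)=\int\big(g(x,sx+t+\delta)-g(x,sx+t)\big)\,dx.
\]
Its Fourier transform in $t$ is $(e^{2\pi\mathrm i\delta\nu}-1)\,\hat g(-s\nu,\nu)$. Plancherel's theorem and the substitution $\mu=-s\nu$ give
\begin{equation}\label{eq:radon}
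 \|Tg\|_2^2=\iint\frac{|e^{2\pi\mathrm i\delta\nu}-1|^2}{|\nu|}\,|\hat g(\mu,\nu)|^2\,d\mu\,d\nu\le4\pi\delta\,\|g\|_2^2.
\end{equation}

By Remark~\ref{rem:yan}, we have $f_{s,t}=\sum_{i=1}^rc_i(s,t)g_i$ on $W$, with $r\le\xc(P_m)$, $c_i\ge0$ and step functions $g_i\ge0$. We may assume $\max_Wg_i=1$, so that $c_i\lesssim1$. Taking the coefficient vector of least Euclidean norm makes the $c_i$ semialgebraic, and hence measurable. Integrating over the two lines shows that
\begin{equation}\label{eq:sum}
 \sum_{i=1}^rc_i\,Tg_i\ge\delta^2/3\qquad\text{on }[0,1]^2.
\end{equation}

Fix $i$. Partition $[0,1]^2$ into $O(\log m)$ sets $U_\lambda$ with $\lambda=\delta^2,2\delta^2,4\delta^2,\dots$, such that on $U_\lambda$ we have $c_i\le\lambda$, and also $c_i>\lambda/2$ unless $\lambda=\delta^2$. For $(s,t)\in U_\lambda$, we have $g_i\le4\delta^2/\lambda$ on both lines. So $Tg_i$ does not change on $U_\lambda$ if we replace $g_i$ by $\min\{g_i,4\delta^2/\lambda\}$. By~\eqref{eq:radon},
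\[
 \int_{U_\lambda}(c_i\,Tg_i)^2\lesssim\lambda^2\cdot\delta\cdot(\delta^2/\lambda)^2=\delta^5.
\]
Each summand in~\eqref{eq:sum} therefore has $L^2$-norm $O(\delta^{5/2}\sqrt{\log m})$ on $[0,1]^2$. The triangle inequality gives $r\gtrsim\delta^{-1/2}/\sqrt{\log m}$.
\end{proof}

The function $\xi_d(N)$ is non-decreasing in $d$. It is at most $N$, and regular polygons show that it is at least $\log N$ for $d\ge2$. Combining Theorems~\ref{thm:five} and~\ref{thm:low4} with Proposition~\ref{prop:six} for $m=\lfloor\sqrt N\rfloor$, we arrive at the main result.

\begin{theorem}\label{thm:main}
The largest extension complexity $\xi_d(N)$ of an orbit polytope of a finite group in $\R^d$ with at most $N$ vertices satisfies
\begin{align*}
 \log N&\le\xi_d(N)\lesssim\log N&&\text{for }d=2,3,\\
 (\log N)^2(\log\log N)^{-2}&\lesssim\xi_d(N)\le(\log N)^2(\log\log N)^{O(1)}&&\text{for }d=4,5,\\
 N^{1/8}(\log N)^{-1/2}&\lesssim\xi_d(N)\le N&&\text{for }d\ge6.
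\end{align*}
\end{theorem}

\section{Conclusions}\label{sec:concl}

Formulations of polylogarithmic size exist for the orbit polytopes of all finite groups exactly up to dimension five. In these dimensions, and for the cyclic polytopes $C_d(N)$ and $T_n(N)$ of any fixed dimension, the exponent of $\log N$ is now known.

Two quantitative questions remain open. We have not determined the powers of $\log\log N$ in Theorems~\ref{thm:cyc} and~\ref{thm:main}, nor the exponent of $N$ for $d\ge6$. It would also be useful to have a criterion that decides, from the representation alone, which groups in higher dimensions admit formulations of polylogarithmic size.

\begin{thebibliography}{99}
\bibitem{AKS} M.~Ajtai, J.~Koml\'os, E.~Szemer\'edi, Sorting in $c\log n$ parallel steps, \emph{Combinatorica} 3 (1983).
\bibitem{Bal} E.~Balas, Disjunctive programming: properties of the convex hull of feasible points, \emph{Discrete Appl. Math.} 89 (1998).
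\bibitem{BN} A.~Ben-Tal, A.~Nemirovski, On polyhedral approximations of the second-order cone, \emph{Math. Oper. Res.} 26 (2001).
\bibitem{BFMP} Yu.~Bogomolov, S.~Fiorini, A.~Maksimenko, K.~Pashkovich, Small extended formulations for cyclic polytopes, \emph{Discrete Comput. Geom.} 53 (2015); arXiv:1401.8138.
\bibitem{FSP} H.~Fawzi, J.~Saunderson, P.~A.~Parrilo, Sparse sum-of-squares certificates on finite abelian groups, arXiv:1503.01207.
\bibitem{FKPT} S.~Fiorini, V.~Kaibel, K.~Pashkovich, D.~O.~Theis, Combinatorial bounds on nonnegative rank and extended formulations, \emph{Discrete Math.} 313 (2013); arXiv:1111.0444.
\bibitem{FRT} S.~Fiorini, T.~Rothvo{\ss}, H.~R.~Tiwary, Extended formulations for polygons, \emph{Discrete Comput. Geom.} 48 (2012); arXiv:1107.0371.
\bibitem{Goe} M.~X.~Goemans, Smallest compact formulation for the permutahedron, \emph{Math. Program.} 153 (2015).
\bibitem{Jor} C.~Jordan, M\'emoire sur les \'equations diff\'erentielles lin\'eaires \`a int\'egrale alg\'ebrique, \emph{J. Reine Angew. Math.} 84 (1878).
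\bibitem{KP} V.~Kaibel, K.~Pashkovich, Constructing extended formulations from reflection relations, \emph{Proc. IPCO 2011}; arXiv preprint, November 2010.
\bibitem{KPT} V.~Kaibel, K.~Pashkovich, D.~O.~Theis, Symmetry matters for sizes of extended formulations, \emph{SIAM J. Discrete Math.} 26 (2012); arXiv:0911.3712.
\bibitem{KSZ} M.~Kwan, L.~Sauermann, Y.~Zhao, Extension complexity of low-dimensional polytopes, \emph{Trans. Amer. Math. Soc.} 375 (2022); arXiv:2006.08836.
\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem{Rad} R.~Rado, An inequality, \emph{J. London Math. Soc.} 27 (1952).
\bibitem{Smi} Z.~Smilansky, Bi-cyclic 4-polytopes, \emph{Israel J. Math.} 70 (1990).
\bibitem{Yan} M.~Yannakakis, Expressing combinatorial optimization problems by linear programs, \emph{J. Comput. System Sci.} 43 (1991).
\end{thebibliography}

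\end{document}
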